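# A residue proof that Coulomb branches have symplectic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof that the Coulomb branches of Braverman, Finkelberg and Nakajima have symplectic singularities. The theorem is due to Weekes for quivers without loops or multiple edges, and to Bellamy in general. The symplectic form is the differential of a Liouville form $\sum x_i\,dy_i/y_i$. Along an arc, this 1-form has at most a simple pole, and the residue vanishes because the abelian monopole operators stay bounded.

## 1. Introduction

A normal complex Poisson variety $X$ has **symplectic singularities** [Bea, Definition 1.1] if the following two conditions hold.

1. The Poisson structure on the smooth locus $X_{\rm reg}$ comes from a symplectic form $\omega$.
2. For every resolution $\pi\colon Z\to X$, the form $\pi^*\omega$ extends to a regular 2-form on $Z$.

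Let $G$ be a connected complex reductive group and $N$ a finite-dimensional representation. Braverman, Finkelberg and Nakajima [BFN] defined the Coulomb branch
$$\mathcal M_C(G,N)=\operatorname{Spec}H_*^{G[[z]]}(\mathcal R_{G,N}),$$
an affine Poisson variety. They conjectured the following in [BFN, §3(iv)].

**Theorem.** *For all $G$ and $N$ as above, $\mathcal M_C(G,N)$ has symplectic singularities.*

The Coulomb branch $\mathcal M_C(Q,\mathbf v,\mathbf w)$ of a quiver gauge theory is the case
$$G=\prod_i \mathrm{GL}(\mathbf v_i),\qquad N=\bigoplus_{i\to j}\operatorname{Hom}(\mathbb C^{\mathbf v_i},\mathbb C^{\mathbf v_j})\oplus\bigoplus_i\operatorname{Hom}(\mathbb C^{\mathbf w_i},\mathbb C^{\mathbf v_i}).$$
So the Theorem contains [W, Theorem 1], and it also allows loops and multiple edges.

### Previous proofs

Quivers of finite ADE type are treated in [KWWY, Z], and those of affine type A in [NT]. Weekes [W] proved the Theorem for all quivers without loops or multiple edges. He uses partial resolutions coming from flavour symmetry, classifies their local models up to codimension three, shows that these are smooth for generic parameters, and applies Flenner's extension theorem.

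Bellamy [Bel] proved the Theorem in general, and his is the simplest earlier proof that I know. He shows that the extension property pulls back along generically étale Poisson morphisms. He applies this to the abelianization map $\mathcal M_C(G,N)\to\mathcal M_C(T,N)/W$ and uses Beauville's theorem on finite quotients to reduce to a torus. He then enlarges $N$ to reach a hypertoric variety.

It remains to show that arbitrary hypertoric varieties have symplectic singularities, a fact also obtained by Bielawski and Foscolo [BF]. For this, [Bel, §2.2] uses:

- normality of hypertoric varieties;
- variation of GIT;
- descent of symplectic singularities along proper birational Poisson maps;
- the étale symplectic slice theorem;
- Beauville's theorem on finite quotients, a second time.

### What is new

The contribution of this note is the proof. Like Bellamy, we start from abelianization. We then replace all the steps above by one residue computation, which works for every $(G,N)$ at once. The point is to extend a primitive of the symplectic form, since the regularity of a 1-form can be tested on arcs.

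Beyond the two facts from [BFN] stated in §2, which both earlier proofs also use, we need only linear algebra, functions of one complex variable and textbook facts about varieties. We do not need to know beforehand that any variety has symplectic singularities, and we use no theorem on extending forms to resolutions.

The earlier proofs also take as an input that the Poisson structure is nondegenerate on the whole smooth locus [BFN, Proposition 6.15]. Here that is a consequence of the argument.

## 2. Notation and the two inputs

Let $T\subset G$ be a maximal torus, with Weyl group $W$, cocharacter lattice $\Lambda$ and Lie algebra $\mathfrak t=\Lambda\otimes\mathbb C$. Let $T^\vee=\operatorname{Spec}\mathbb C[\Lambda]$ be the dual torus, with characters $y^\lambda$ for $\lambda\in\Lambda$.

Choose a basis $e_1,\dots,e_\ell$ of $\Lambda$. Let $x_1,\dots,x_\ell$ be the dual coordinates on $\mathfrak t$, and put $y_i=y^{e_i}$. The variety
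$$P=\mathfrak t\times T^\vee=T^*T^\vee$$
carries the Liouville form
$$\theta=\sum_{i=1}^{\ell}x_i\,\frac{dy_i}{y_i}.$$
This form does not depend on the basis, so it is $W$-invariant. We give $P$ the Poisson structure of the symplectic form $d\theta$. The sign convention for the bracket plays no role.

Let $\xi_1,\dots,\xi_n$ be the weights of $N$, with multiplicity. They are linear forms on $\mathfrak t$ with integer values on $\Lambda$. The **abelian monopole operators** are the functions
$$r^\lambda=y^\lambda\prod_{j:\ \xi_j(\lambda)<0}\xi_j(x)^{-\xi_j(\lambda)}\ \in\ \mathbb C[P],\qquad \lambda\in\Lambda. \tag{1}$$
Let $B\subset\mathbb C[P]$ be the subalgebra generated by the $x_i$ and the $r^\lambda$. It is $W$-stable.

Write $X=\mathcal M_C(G,N)$. We use exactly two facts about $X$.

**(A)** *$X$ is an irreducible normal affine Poisson variety* [BFN, §3(iv), Corollary 5.22, Propositions 6.8 and 6.12].

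**(B)** *There is an identification of Poisson fields $\mathbb C(X)=\mathbb C(P)^W$ under which $B^W\subset\mathbb C[X]$.*

Fact (B) is abelianization. It appears in [BFN] in two parts.

- By Theorem 4.1 and §§4(ii), 4(vi), the map $\mathbf z^*$ that forgets the representation is a Poisson embedding of $\mathbb C[\mathcal M_C(T,N)]$ into $\mathbb C[\mathcal M_C(T,0)]=\mathbb C[P]$. It sends the standard $\mathbb C[\mathfrak t]$-basis to the functions (1), so its image is $B$.
- By Lemmas 5.9 and 5.10, pushforward along $\mathcal R_{T,N}\hookrightarrow\mathcal R_{G,N}$ gives a birational Poisson morphism $X\to\mathcal M_C(T,N)/W=\operatorname{Spec}B^W$. See also Corollary 5.21 and Remark 5.23. This is the morphism used in [Bel, §2.3].

We quote normality only because it is part of Beauville's definition. The argument below does not otherwise use it.

## 3. The proof

Let $\Delta\subset\mathbb C$ be a small disc about $0$ with coordinate $s$, and let $\Delta^*=\Delta\setminus\{0\}$. We shrink $\Delta$ whenever convenient.

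**Lemma.** *Let $p=(x,y)\colon\Delta^*\to P$ be a holomorphic map along which no nonzero weight $\xi_j$ vanishes identically. If every function in $B$ is bounded along $p$ near $s=0$, then $p^*\theta$ is holomorphic at $0$.*

*Proof.* By the removable singularity theorem, the functions $x_i(s)$ and $r^\lambda(s)$ are holomorphic at $0$. By (1), each $y^\lambda(s)$ is then meromorphic at $0$, and it is not identically zero. Thus
$$\mu(\lambda)=\operatorname{ord}_{s=0}\,y^\lambda(s)$$
defines a homomorphism $\Lambda\to\mathbb Z$. Extend it to a linear form on $\mathfrak t$. The form $p^*\theta$ has at most a simple pole, with residue
$$\sum_i x_i(0)\,\mu(e_i)=\mu(x(0)).$$

Let $F\subset\mathfrak t$ be the common kernel of those weights $\xi_j$ that vanish at $x(0)$, with $F=\mathfrak t$ if there are none. Then $x(0)\in F$. Since $F$ is cut out by integral linear equations, it is spanned by $F\cap\Lambda$. So it suffices to show that $\mu(\lambda)=0$ for all $\lambda\in F\cap\Lambda$.

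Fix such a $\lambda$. A weight $\xi_j$ occurring in the product (1) has $\xi_j(\lambda)\neq0$. By the definition of $F$, it therefore has $\xi_j(x(0))\ne0$. Hence
$$\mu(\lambda)=\operatorname{ord}_{s=0}\,r^\lambda(s)\ \ge\ 0.$$
The same holds for $-\lambda$, so $\mu(\lambda)=0$. ∎

**Proposition.** *Let $Z$ be a smooth irreducible variety with a birational morphism $Z\to X$, not necessarily proper. Then $\theta$ descends to a regular 1-form $\theta_Z$ on $Z$.*

*Proof.* By (B), $Z$ is birational to $P/W$. So some dense open subset $U\subset Z$ is identified with $V/W$, where $V\subset P$ is open and $W$-stable. After shrinking, we may assume that $W$ acts freely on $V$ and that no nonzero weight has a zero on $V$. Then $V\to U$ is an unramified covering with group $W$. The invariant form $\theta$ descends to a regular 1-form on $U$, which we regard as a rational 1-form $\theta_Z$ on $Z$.

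Suppose that $\theta_Z$ is not regular. Since $Z$ is smooth, $\theta_Z$ has a pole of some order $k\geq1$ along a prime divisor $D\subset Z\setminus U$.

*An arc that detects the pole.* Let $z$ be a general point of $D$. Near $z$, the divisor $D$ is smooth with local equation $f=0$, and it coincides with $Z\setminus U$. Moreover, $f^k\theta_Z$ is regular at $z$, with nonzero value in $T_z^*Z$.

Choose a tangent vector at $z$ on which neither $df$ nor $f^k\theta_Z$ vanishes. Choose a holomorphic arc $\gamma\colon\Delta\to Z$ with $\gamma(0)=z$ and with this tangent vector. Then $\gamma(\Delta^*)\subset U$, and $\gamma^*\theta_Z$ has a pole of order $k$.

*Lifting the arc.* Put $m=|W|$ and $\gamma_m(s)=\gamma(s^m)$. The form $\gamma_m^*\theta_Z$ still has a pole, of order $m(k-1)+1$. The monodromy of $V\to U$ around the punctured arc $\gamma_m$ is an $m$-th power in $W$, hence trivial. So $\gamma_m|_{\Delta^*}$ lifts to a holomorphic map $p\colon\Delta^*\to V$, and
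$$p^*\theta=\gamma_m^*\theta_Z\quad\text{has a pole at }0. \tag{2}$$

*Boundedness.* Every $b\in B$ is a root of the monic polynomial $\prod_{w\in W}(\tau-wb)$ in the variable $\tau$. By (B), its coefficients lie in $B^W\subset\mathbb C[X]$. They are therefore regular on $Z$, and so bounded along $\gamma_m$ near $0$. The roots of a monic polynomial with bounded coefficients are bounded, so $b$ is bounded along $p$ near $0$.

The Lemma now shows that $p^*\theta$ is holomorphic at $0$. This contradicts (2). ∎

**Proof of the Theorem.** The variety $X$ is normal by (A).

First apply the Proposition to $Z=X_{\rm reg}$. It gives a closed regular 2-form $\omega=d\theta_{X_{\rm reg}}$. This form and the Poisson bivector define maps of vector bundles
$$TX_{\rm reg}\to T^*X_{\rm reg}\qquad\text{and}\qquad T^*X_{\rm reg}\to TX_{\rm reg}.$$
By (B), these maps are mutually inverse on a dense open set, and hence everywhere. So $\omega$ is symplectic and induces the given Poisson structure.

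Next apply the Proposition to any resolution $\pi\colon Z\to X$. The regular 2-form $d\theta_Z$ agrees with $\pi^*\omega$ on a dense open set, so it is the required extension. ∎

## 4. Remarks

**An example.** For $G=\mathbb C^\times$ acting on $N=\mathbb C^n$ with weight one, put $u=r^{1}=y$ and $v=r^{-1}=x^ny^{-1}$. Then $X=\{uv=x^n\}$ and $\theta=x\,du/u$. Along an arc in $X$, the form $du/u$ has a pole only if $u(0)=0$. In that case $x(0)=0$, which cancels the pole. The Lemma is this observation in arbitrary rank.

**Standard ingredients.** Testing a 1-form on a transverse arc is a standard device. So is the fact that poles survive ramified base change, a version of which appears in [Bel, §2.1].

**Disconnected groups.** These do not occur for quivers, but Bellamy's statement includes them. As he notes, that case follows from the connected one by [Bea, Proposition 2.4], because $\mathcal M_C(G,N)=\mathcal M_C(G^\circ,N)/(G/G^\circ)$.
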